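\documentclass[preprint,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Up-hill transport in L\'evy ratchets \\ at every noise index and intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proof is given that symmetric L\'evy noise drives a net current in a static, untilted ratchet
potential. For a class of potentials that includes the piecewise sinusoidal model of
del-Castillo-Negrete, Gonchar and Chechkin with any nonzero asymmetry, the current points up the steeper
slope for every L\'evy index $0<\alpha<2$ and every noise intensity. No small parameter is involved. The
proof extends the stationary fractional Fokker-Planck equation to a half-cylinder and counts zeros of
differences of solutions. For Cauchy noise of intensity $\chi$ and an arbitrary periodic force $f$, the
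current is found to be exactly $\chi\tan\av{\arctan(f/\chi)}$, where the brackets denote the average over
a period. The up-hill current survives an exponential tempering of the flights, and for $\alpha>1$ it can
always be cancelled and reversed by skewing the noise.
\end{abstract}

\maketitle

A periodic potential without mirror symmetry can rectify unbiased fluctuations, provided that they are not
in thermal equilibrium. The basic model of this effect is the overdamped Langevin equation
\bq
\label{langevin}
\dot x=f(x)+\xi(t)\, ,\qquad f=F-\partial_xV\, ,
\eq
with a periodic potential $V$, a constant tilt $F$, and a noise $\xi$. For $F=0$ and Gaussian white noise,
detailed balance forbids a current. For other noises a current is allowed, but symmetry arguments do not
say whether it appears or which way it flows. In many ratchets it passes through zero and reverses as the
noise parameters are varied, see Ref.~\cite{reimann} and references therein. The direction found in one
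limit, or at a few parameter values, therefore need not hold elsewhere.

The case in which $\xi$ is a symmetric $\alpha$-stable noise was introduced by del-Castillo-Negrete,
Gonchar and Chechkin \cite{dgc}. From numerical solutions with $1<\alpha<2$ they concluded that there is an
``up-hill'' current, directed from each minimum towards the steeper wall. Dybiec {\em et al.}
\cite{dybiec} observed the effect also for $\alpha<1$ by following the median of the displacement. The
closest analytical result is that of Pavlyukevich {\em et al.} \cite{pavl}, who obtained the current for
the potential of Ref.~\cite{dgc} in the limit of weak noise, where the motion reduces to single jumps from
the bottom of a well. Other studies include a semi-analytical treatment of the long jumps \cite{ibanez},
weakly asymmetric potentials \cite{risau}, and tempered noises \cite{kullberg,zuparic}. For Cauchy noise
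($\alpha=1$) and forces with finitely many harmonics, T\"onjes and Pikovsky \cite{tonjes} expressed the
stationary density through the roots of a polynomial; see also Ref.~\cite{tanaka}. However, to our
knowledge, neither the direction of the current nor the fact that it is nonzero has been established at
general noise intensity.

In this letter we settle both questions for the model of Ref.~\cite{dgc}. We prove that its current is
nonzero and up-hill for every nonzero asymmetry, every barrier height, every noise intensity, and every
$0<\alpha<2$. This follows from a general theorem whose hypotheses involve only the shape of the potential.
We also solve the Cauchy case in closed form for an arbitrary periodic force.

Our method has two ingredients. The first is the extension of Caffarelli and Silvestre \cite{cs}, which
replaces the fractional derivative by a local problem in one more dimension. The second is the argument
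principle for that problem. Bounding interior zeros by sign changes on the boundary is a known technique
for planar elliptic equations \cite{am}, and nodal arguments in the extension were used for fractional
ground states in Ref.~\cite{fl}. The new step is to compare a stationary state with its translates and its
mirror images. If the current vanished, this comparison would force certain plane curves to have no
self-intersections, while an exact identity would force their signed areas to cancel.

We set the period equal to one and write $\av{g}=\int_0^1g\,dx$. The force $f$ is always taken to be
continuous and piecewise $C^1$, with $\Lambda=\sup|f'|<\infty$. The potential of Ref.~\cite{dgc} is
\bq
\label{potential}
V=V_0\left\{
\begin{array}{ll}
1-\cos(\pi x/a_1)\, , & 0\le x<a_1\, ,\\
1+\cos[\pi(x-a_1)/a_2]\, ,\quad & a_1\le x<1\, ,
\end{array}\right.
\eq
with $V_0>0$, $a_1+a_2=1$, and asymmetry $A=a_1-a_2\in(-1,1)$. For a general potential, $a_1$ and $a_2$
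denote the lengths of the parts of a period on which $V'>0$ and $V'<0$. The noise is $\xi=\dot L$, where
\bq
\label{noise}
{\mathbb E}\,e^{ikL(t)}=
\exp\left\{-t\chi|k|^\alpha\left[1-i\beta\,{\rm sign}(k)\tan(\pi\alpha/2)\right]\right\}\, ,
\eq
with index $0<\alpha<2$ and intensity $\chi>0$. The skewness term is included only for $\alpha>1$, with
$|\beta|\le1$. We first show that the motion modulo one has a unique stationary density $P$, that $P$ is
positive and continuous, and that the current
\bq
J=\av{fP}
\eq
is the transport velocity and depends continuously on the parameters.

Let $\nu(z)$ be the rate density of jumps of size $z$ modulo one. It is bounded below by some $r>0$, it is
continuous for $z\ne0$, and its integral is infinite. Given a continuous $m$ with $0\le m\le\nu$ and
$R=\av{m}>0$, split the noise into Poissonian kicks with rate density $m$ and an independent remainder. Let
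$\Phi_t$ be the random map of the circle generated by Eq.~(\ref{langevin}) with the remainder alone.
Because the noise is additive, $\Phi_t$ and its inverse have Lipschitz constants at most $e^{\Lambda t}$.
For $m\equiv r$ each kick makes the position uniform. Hence there is a unique stationary law $\mu$, and the
total variation distance to it is at most $e^{-rt}$ from any initial point. For any $m$, conditioning on the
time since the last kick shows that $\mu$ has the density
\bq
\label{renewal}
P(x)=\int_0^\infty e^{-Rt}\,
{\mathbb E}\left[(m*\mu)(\Phi_t^{-1}x)\;\partial_x\Phi_t^{-1}(x)\right]dt\, .
\eq
The choice $m\equiv r$ gives $P\ge r/(r+\Lambda)$. To obtain continuity, choose $R>\Lambda$, so that the
integrand is dominated by $e^{-(R-\Lambda)t}\max m$. The convolution $m*\mu$ is continuous, and
$\partial_x\Phi_t^{-1}(x)=\exp(-\int_0^tf'\,dt')$, the integral being taken along the trajectory that ends
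at $x$. Read backwards, this trajectory is again driven by continuously distributed jumps of infinite total
rate. Its law after any positive time therefore has no atoms, and almost surely it spends zero time at the
discontinuities of $f'$. The bracket in Eq.~(\ref{renewal}) is thus almost surely continuous at each given
$x$, and $P$ is continuous by dominated convergence.

Next let $\Delta(t)=x(t)-x(0)-L(t)-Jt=\int_0^t(f-J)\,dt'$. The function
$g(x)=\int_0^\infty[{\mathbb E}_xf(x(t))-J]\,dt$ is bounded, and $\Delta(t)+g(x(t))$ is a martingale with
bounded increments over unit times. For $\alpha>1$ it follows that $J$ is the asymptotic mean velocity
studied in Ref.~\cite{dgc}. Moreover, by Azuma's inequality ${\rm Prob}(|\Delta|>\epsilon t)$ decays
exponentially for each $\epsilon>0$. For $\beta=0$, on the other hand, ${\rm Prob}(0<L(t)<\epsilon t)$ is
at least of order $\min(1,t^{1-1/\alpha})$. The median displacement therefore lies between
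$(J\pm2\epsilon)t$ for large $t$, so that for every $\alpha$ the current $J$ is the group velocity of
Ref.~\cite{dybiec}.

Suppose now that $F$ converges and that the noise converges in law. The noise paths can be coupled so as to
converge almost surely in $L^1(0,1)$ and at $t=1$. Gronwall's inequality for $x-L$ then shows that $x(1)$
converges uniformly in the initial point. Every weak limit of the stationary laws is thus invariant under
the limiting unit-time dynamics, whose invariant law is unique. This proves that $J$ is continuous in $F$
and in the noise parameters. From here on $\beta=0$ unless stated otherwise.

The difficulty in finding the sign of $J$ is that the fractional Fokker-Planck equation
$\partial_tP=-\partial_x(fP)-\chi(-\partial_x^2)^{\alpha/2}P$ is nonlocal. In terms of the Fourier
coefficients $g_k=\av{ge^{-ikx}}$, $k\in2\pi{\mathbb Z}$, its stationary form is
\bq
\label{fourier}
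(fP)_k=i\chi\,{\rm sign}(k)\,|k|^{\alpha-1}P_k\quad(k\ne0)\, ,\qquad (fP)_0=J\, ,\qquad P_0=1\, .
\eq
To make it local, let $\phi_s(z)=2^{1-s}z^sK_s(z)/\Gamma(s)$, where $K_s$ is the modified Bessel function
and $\phi_s(0)=1$. With $s=\alpha/2$, define on the half-cylinder $x\in{\mathbb R}/{\mathbb Z}$, $y>0$,
\bq
\label{extension}
P(x,y)=\sum_kP_k\,\phi_s(|k|y)\,e^{ikx}\, ,\qquad
\Psi(x,y)=\sum_k(fP)_k\,\phi_{1-s}(|k|y)\,e^{ikx}\, .
\eq
The multiplier $\phi_s(|k|y)$ is the Fourier transform of the even probability density proportional to
$y^{2s}(x^2+y^2)^{-s-1/2}$. Hence $P(x,y)>0$, and both functions are real analytic for $y>0$ and continuous
up to $y=0$. Uniformly in $x$,
\bq
\label{limits}
(\Psi,P)\to(fP,P)\quad\mbox{as }y\to0\, ,\qquad(\Psi,P)\to(J,1)\quad\mbox{as }y\to\infty\, .
\eq
The identity $(z^sK_s)'=-z^sK_{1-s}$ gives $\phi_s'=-d_sz^{2s-1}\phi_{1-s}$, where
$d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)=1/d_{1-s}$. Using this and Eq.~(\ref{fourier}) in each mode, we obtain
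\bq
\label{CR}
\partial_x\Psi=\kappa\,\partial_yP\, ,\qquad\partial_y\Psi=-\kappa\,\partial_xP\, ,\qquad
\kappa(y)=\chi\,y^{1-\alpha}/d_s\, .
\eq

These are weighted Cauchy-Riemann equations for $Z=\Psi+iP$. Let $W$ be a nonconstant real linear
combination of such functions $Z$, belonging to different forces and the same noise. By analyticity $W$ is
not constant on any open set. Its Jacobian is $\kappa|\nabla\,{\rm Im}W|^2$, and $|\nabla W|^2$ equals
$\kappa+1/\kappa$ times the Jacobian. Thus $W$ is locally quasiregular in $y>0$. By the Sto\"{\i}low
factorization theorem \cite{aim}, such a map is locally an orientation-preserving homeomorphism followed by
a holomorphic function. The solutions of $W=\zeta$ are therefore isolated, and each has a positive integer
multiplicity. Let $n(y,\zeta)$ be the winding number about $\zeta$ of the closed curve $x\mapsto W(x,y)$.
If $y_1<y_2$ and neither curve passes through $\zeta$, the argument principle gives
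\bq
\label{AP}
n(y_1,\zeta)-n(y_2,\zeta)=\#\{W=\zeta\, ,\ y_1<y<y_2\}\, ,
\eq
counted with multiplicity. This leads to our main tool. All zeros are counted per period.

\medskip
{\em Lemma. Let $f_1$ and $f_2$ produce the same current under the same noise, and let $f_1-f_2$ have a
finite number $N$ of zeros. If $Z_1-Z_2$ vanishes at $q$ distinct points with $y>0$, then $N\ge2q+2$.}
\medskip

To prove this, put $W=Z_1-Z_2$. Since the currents agree, $W\to0$ as $y\to\infty$. Since $f_1\not\equiv f_2$,
$W$ is not identically zero, and so it is not constant. Choose heights $0<y_1<y_2$, free of zeros, that
enclose the $q$ points. Far enough above $y_2$ there is a point at which $W$ takes a value $\zeta$ with
$0<|\zeta|<\min_x|W(x,y_2)|$. Then $n(y_2,0)=n(y_2,\zeta)$, while $n(y,\zeta)=0$ for large $y$.
Equation~(\ref{AP}) gives first $n(y_2,0)\ge1$ and then $n(y_1,0)\ge q+1$.

The curve at $y=0$ may pass through the origin, so we perturb it. Let $W_\tau=Z_1-\tau Z_2$, with $\tau$
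real and so close to one that the winding number at $y_1$ is unchanged. We also require $\tau$ to differ
from the finitely many values of $P_1/P_2$ at the zeros of $f_1-f_2$. Wherever $W_\tau(x,0)$ is real we have
$P_1=\tau P_2$, and hence
\bq
\label{crossing}
W_\tau(x,0)=[f_1(x)-f_2(x)]\,P_1(x)\ne0\, .
\eq
The boundary curve of $W_\tau$ thus avoids the origin. By continuity at $y=0$ and Eq.~(\ref{AP}), its winding
number is at least $q+1$. It must then meet the positive and negative real half-axes alternately at $2q+2$
points. By Eq.~(\ref{crossing}), $f_1-f_2$ alternates in sign at these points, and it has a zero on each of
the $2q+2$ arcs between them. This proves the Lemma.

We now turn to the results, beginning with Cauchy noise. For $\alpha=1$ the weight is $\kappa=\chi$, and
Eq.~(\ref{CR}) says that $\chi P-i\Psi$ is a holomorphic function of $x+iy$. Its real part is positive, so
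its logarithm is holomorphic and periodic, with imaginary part $-\arctan[\Psi/(\chi P)]$. The average over
$x$ of this bounded harmonic function does not depend on $y$. Equating its two limits by means of
Eq.~(\ref{limits}) gives
\bq
\label{cauchy}
J=\chi\tan\left[\int_0^1\arctan\frac{F-V'(x)}{\chi}\,dx\right]\qquad(\alpha=1)\, ,
\eq
for any potential, tilt and intensity. The real part of the logarithm gives the density,
\bq
P(x)=\left[\frac{\chi^2+J^2}{\chi^2+f(x)^2}\right]^{1/2}
\exp\left\{{\cal H}\left[\arctan(f/\chi)\right](x)\right\}\, ,
\eq
where ${\cal H}e^{ikx}=-i\,{\rm sign}(k)e^{ikx}$ is the Hilbert transform. This calculation is an instance of
the classical solution of a singular integral equation of Carleman type \cite{musk}. For $F=0$ it yields
\bq
\label{cauchylimits}
\lim_{\chi\to0}\frac{J}{\chi}=\tan\frac{\pi(a_2-a_1)}{2}\, ,\qquad
\lim_{\chi\to\infty}\chi^2J=-\frac{\av{f^3}}{3}\, .
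\eq
For other values of $\alpha$ we have no closed formula, but the Lemma determines the direction.

\medskip
{\em Theorem. Let $F=0$, and suppose that the force $f=-V'$ satisfies the following conditions.

(i) It has one maximum and one minimum per period and is strictly monotonic between them.

(ii) For every $c$, the function $f(x)+f(c-x)$ has at most four zeros per period.

\noindent
Then $J\ne0$ for all $0<\alpha<2$ and all $\chi>0$, and the sign of $J$ is independent of $\alpha$ and
$\chi$. If $a_1\ne a_2$, it is the sign of $a_2-a_1$.}
\medskip

Condition (ii) strengthens the usual requirement of broken mirror symmetry, which says only that
$f(x)+f(c-x)$ never vanishes identically.

For the proof, consider the ratio $w=\Psi/P$, which equals $f$ at $y=0$ and tends to $J$ as $y\to\infty$.
Equation~(\ref{CR}) and an integration by parts in $x$ give
\bq
\frac{d\av{w}}{dy}=-\kappa\av{\partial_x\ln P}
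-\frac1\kappa\left\langle\frac{\Psi\,\partial_x\Psi}{P^2}\right\rangle=-\frac{S(y)}{\kappa(y)}\, ,
\qquad S(y)=\int_0^1w^2\,\partial_x\ln P\,dx\, .
\eq
Since $\av{f}=F$, we arrive at the exact identity
\bq
\label{area}
J=F-\int_0^\infty\frac{S(y)}{\kappa(y)}\,dy\, ,
\eq
in which the improper integral converges by Eq.~(\ref{limits}). Up to orientation, $S(y)$ is the signed area
enclosed by the closed plane curve
\bq
{\cal C}_y:\quad x\mapsto\left(\ln P(x,y),\,w(x,y)^2\right)\, .
\eq

Suppose that $J=0$. We claim that ${\cal C}_y$ has no self-intersection for any $y>0$. A self-intersection
would be a pair $x'\ne x''$ modulo one with $P(x',y)=P(x'',y)$ and $\Psi(x',y)=\pm\Psi(x'',y)$.

For the upper sign, take $f_1=f$ and $f_2(x)=f(x+c)$, with $c=x''-x'$. The currents agree, and
$Z_2(x,y)=Z(x+c,y)$, so $Z_1-Z_2$ vanishes at $(x',y)$. The Lemma requires $f(x)-f(x+c)$ to have at least four
zeros. But it has exactly two. Indeed, by (i) the length of the arc $\{f>h\}$ decreases continuously and
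strictly from one to zero as $h$ goes from $\min f$ to $\max f$. Taking $0<c<1$, the equality $f(x)=f(x+c)$
means that $(x,x+c)$ is either the unique arc $\{f>h\}$ of length $c$ or the unique arc $\{f<h\}$ of length
$c$.

For the lower sign, take $f_1=f$ and its mirror image $f_2(x)=-f(c-x)$, with $c=x'+x''$. Because the noise is
symmetric, $P_2(x,y)=P(c-x,y)$ and $\Psi_2(x,y)=-\Psi(c-x,y)$. The mirror image carries the current $-J$,
which equals $J$ by assumption. Now $Z_1-Z_2$ vanishes at both $(x',y)$ and $(x'',y)$. The Lemma requires
$f(x)+f(c-x)$ to have at least six zeros, contrary to (ii).

Each ${\cal C}_y$ is therefore a rectifiable Jordan curve. By Green's theorem $|S(y)|$ is the area of its
interior, which is positive. Being continuous, $S$ keeps one sign for all $y>0$, and the integral in
Eq.~(\ref{area}) cannot vanish. This contradicts $J=F=0$. Hence $J\ne0$ on the whole connected set
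$0<\alpha<2$, $\chi>0$, and by continuity its sign is constant there. When $a_1\ne a_2$ the sign can be read
off at $\alpha=1$ and small $\chi$ from Eq.~(\ref{cauchylimits}). The Theorem is proved.

To apply it we use a simple notion of steepness. Suppose that $f$ satisfies (i), is $C^1$ wherever it is
nonzero, and varies faster on the rising side of $V$ than on the falling side, in the sense that
\bq
\label{steep}
|f'(u)|>|f'(v)|\qquad\mbox{whenever}\qquad-f(u)=f(v)>0\, .
\eq
{\em Then (ii) holds and $a_1<a_2$, so that $J>0$ for all $\alpha$ and $\chi$.} To see this, place the origin
so that $f<0$ on $(0,a_1)$ and $f>0$ on $(a_1,1)$. Since $f'=0$ at the minimum of $f$, Eq.~(\ref{steep})
forces $\max f<-\min f$; that is, the rising wall is the steeper one. For each $v\in[a_1,1]$ the equation
$f(u)=-f(v)$ then has exactly two solutions $u_\pm(v)$ in $[0,a_1]$, one on each side of the minimum. They
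are continuous in $v$, with $u_\pm(a_1)=u_\pm(1)$, and $|u_\pm'|<1$ on $(a_1,1)$ by Eq.~(\ref{steep}). Each of
the two functions $v+u_\pm(v)$ thus increases strictly through an interval of length $a_2<1$, and equals $c$
modulo one at most once. There are consequently at most two pairs $\{x,c-x\}$ with $f(x)+f(c-x)=0$, which is
(ii). The bound $|u_\pm'|<1$ also shows that the difference of lengths $|\{f>h\}|-|\{f<-h\}|$ decreases
strictly for $0\le h\le\max f$. It is nonpositive for larger $h$, and its integral over $h>0$ is $\av{f}=0$.
Its value $a_2-a_1$ at $h=0$ must therefore be positive.

For the potential in Eq.~(\ref{potential}) the force consists of two half-waves of a sine, so (i) holds. On
the side of length $a_j$,
\bq
f'^{\,2}=(\pi/a_j)^2\left[(\pi V_0/a_j)^2-f^2\right]\, .
\eq
At fixed $|f|$ this decreases strictly with $a_j$, so Eq.~(\ref{steep}) holds when $a_1<a_2$. The case
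$a_1>a_2$ is its mirror image, and $J=0$ for $a_1=a_2$ by symmetry. We conclude that
\bq
\label{main}
{\rm sign}\,J=-\,{\rm sign}\,A\qquad\mbox{for all}\quad|A|<1\, ,\quad V_0>0\, ,\quad\chi>0\, ,\quad
0<\alpha<2\, .
\eq
This is the up-hill rule that was observed in Ref.~\cite{dgc} and derived for $\chi\to0$ in
Ref.~\cite{pavl}. Since $J$ is continuous in $F$, for $A\ne0$ the particle also moves against any
sufficiently small opposing tilt. For $\alpha=1$ and $F=0$, Eq.~(\ref{cauchy}) gives the magnitude as well,
\bq
J=\chi\tan\left[a_2\,G\!\left(\frac{\pi V_0}{\chi a_2}\right)-
a_1\,G\!\left(\frac{\pi V_0}{\chi a_1}\right)\right]\, ,\qquad
G(b)=\int_0^1\arctan(b\sin\pi u)\,du\, .
\eq
The function $G$ is strictly concave with $G(0)=0$, so $aG(b/a)$ increases with $a$. The Cauchy current is
therefore a strictly decreasing function of $A$.

The Theorem also applies to $V=V_0[\sin2\pi x+\gamma\sin4\pi x]$ with $0<\gamma\le1/8$. Here
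$f'\propto\sin2\pi x\,(1+8\gamma\cos2\pi x)$, which gives (i). The function $f(x)+f(c-x)$ has two harmonics,
with amplitudes proportional to $\cos\pi c$ and $\cos2\pi c$. These never vanish together, which gives (ii).
Since $f(0)<0<f(\pm1/4)$, we have $a_1<1/2$ and $J>0$. On the other hand, broken mirror symmetry cannot
replace (ii). For small $\epsilon>0$ the force $f=\cos2\pi x+\epsilon(\cos4\pi x+2\cos8\pi x)$ satisfies (i).
It has $a_2>a_1$, because $f(\pm1/4)=\epsilon$, and $\av{f^3}=3\epsilon/4+O(\epsilon^2)$. By
Eq.~(\ref{cauchylimits}) its Cauchy current is positive for weak noise and negative for strong noise.

It was also observed in Ref.~\cite{dgc} that a skewed noise can stop and reverse the current, and the
compensating skewness was calculated for weak noise in Ref.~\cite{pavl}. We can now show that such a
skewness exists at every intensity. Let $1<\alpha<2$, $F=0$ and $\beta=-1$, so that all jumps are to the
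left. Stationarity gives $|P_k|\le|(fP)_k|/(\chi|k|^{\alpha-1})$. Multiplication by $f$ preserves the Sobolev
spaces $H^p$ with $0\le p\le1$, so iteration yields $P\in H^1$. The stationary equation can then be
integrated once to
\bq
J=f(x)P(x)+C\int_0^\infty\frac{P(x)-P(x+z)}{z^\alpha}\,dz\, ,
\eq
where $Cz^{-\alpha}$ is the rate of jumps longer than $z$ and the integral converges in $L^2$. Dividing by
$P$ and averaging,
\bq
J\av{1/P}=C\int_0^\infty\left[1-\left\langle\frac{P(x+z)}{P(x)}\right\rangle\right]\frac{dz}{z^\alpha}\, .
\eq
The logarithm of the ratio has zero average, so the square bracket is nonpositive by Jensen's inequality. It
vanishes for all $z$ only if $P$, and hence $f$, is constant. Thus $J<0$ at $\beta=-1$ for every nonconstant
potential, as is known for one-sided shot noise \cite{luczka,reimann}. For the potential in
Eq.~(\ref{potential}) with $A<0$, we have $J>0$ at $\beta=0$ by Eq.~(\ref{main}). The current therefore
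vanishes at some $\beta$ strictly between $-1$ and $0$, and it is reversed near $\beta=-1$. The case $A>0$
follows by reflection.

Finally, the up-hill rule does not depend on the divergence of the variance. Replace the exponent
$\chi|k|^\alpha$ of the symmetric noise by $\chi(\omega^\alpha-\lambda^\alpha)$, where
$\omega=(k^2+\lambda^2)^{1/2}$ and $\lambda>0$. This is the relativistic stable noise. Its jump density is the
stable one multiplied by the exponentially decaying factor $\phi_{(1+\alpha)/2}(\lambda|z|)$, so our
construction of $P$ is unchanged. Following Ref.~\cite{km}, put
\bq
\kappa(y)=\chi\,y^{1-\alpha}\phi_s(\lambda y)^2/d_s\, ,\qquad U_k(y)=\phi_s(\omega y)/\phi_s(\lambda y)\, .
\eq
Then $(\kappa U_k')'=k^2\kappa U_k$, and $-\kappa U_k'\to\chi(\omega^\alpha-\lambda^\alpha)$ as $y\to0$. For
$k\ne0$, replace the two multipliers in Eq.~(\ref{extension}) by $U_k$ and
$-\kappa U_k'/[\chi(\omega^\alpha-\lambda^\alpha)]$. The differential equations in Eq.~(\ref{CR}) then hold
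with the new weight. Both multipliers are even in $k$, tend to one as $y\to0$, and decay exponentially as
$y\to\infty$. They preserve positivity, by the maximum principle for $\nabla\cdot(\kappa^{\pm1}\nabla)$
applied to trigonometric polynomials. They are thus again convolutions with probability densities, and
Eq.~(\ref{limits}) holds with $P(x,y)>0$. The proof that $J\ne0$ used nothing else about the noise, and
continuity as $\lambda\to0$ fixes the sign. The Theorem and Eq.~(\ref{main}) therefore hold for every
$\lambda>0$.

In summary, we have proved that symmetric L\'evy noise produces a nonzero current in every static potential
satisfying conditions (i) and (ii), and that no change of the index or the intensity can reverse it. For the
model of Ref.~\cite{dgc} this establishes up-hill transport over the entire parameter range, including
$\alpha\le1$, where the current is the velocity of the median. For Cauchy noise, Eq.~(\ref{cauchy}) gives the
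current in any tilted periodic potential. Two questions are not settled here. The monotonic dependence on $A$
seen in Ref.~\cite{dgc} is proved only for $\alpha=1$. Also, the much-used two-harmonic potential with
$\gamma=1/4$ satisfies (ii) but not (i), so for symmetric noise our results cover it only through
Eq.~(\ref{cauchy}).

\end{document}
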